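\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Proof}{\noindent{\it Proof.\ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Girth Duality by Transposing a Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polygons and linear inequalities yield a short, self-contained proof of
\'Alvarez Paiva's theorem that a normed space and its dual have equal girth.
The argument applies directly to arbitrary norms in any dimension, finite or
infinite.
\end{abstract}

\maketitle

\section{Introduction}

How far must one travel on the unit sphere of a normed space $X$ to get from
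a point to its antipode? Let $m(X)$ be the infimum of the lengths of all such
journeys, the starting point being free. The number $2m(X)$ is the
{\it girth\/} of $X$, introduced by Sch\"affer \cite{Schaffer:1,Schaffer:2}.
That it is unchanged by passing to the dual space was proved for planes by
Sch\"affer \cite{Schaffer:3} and Thompson \cite{Thompson}, conjectured in
general by Sch\"affer, and established in \cite{Alvarez}:

\begin{theorem*}[\'Alvarez Paiva]
Every real normed space has the same girth as its dual.
\end{theorem*}

The proof in \cite{Alvarez} appeals to two theorems of Sch\"affer, a reduction
to finite dimensions and the continuity of the girth, and to the density of
smooth, quadratically convex norms. For such norms it matches the geodesics of
the two spheres by an exact contactomorphism of their co-sphere bundles. This
gives further information, on length spectra and volumes, that we do not
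recover here. Faifman \cite{Faifman} has carried the symplectic method over to
quotient Finsler metrics and to Grassmannians.

The proof in this note needs neither geodesics nor any of these reductions.
We compute $m(X)$ with polygons that stay outside the unit ball. Once we fix
the direction of each edge and a hyperplane separating it from the ball, the
edge lengths are constrained by a system of linear inequalities. The main
observation is that {\it the transposed system describes polygons that stay
outside the dual ball.} The only results taken for granted are the Hahn--Banach
separation theorem and the fact that a linear program attains its minimum at a
vertex. As a by-product, the duality already holds for polygons with a bounded
number of edges.

Several ingredients have precedents. That nothing is gained by travelling
outside the ball (lemma~\ref{polygons}) goes back to Sch\"affer
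\cite{Schaffer:1,Schaffer:2}. Edge directions and normals trade places in the
duality of Minkowski billiards of Gutkin and Tabachnikov
\cite{Gutkin-Tabachnikov}, and minimizing length with the supporting
half-spaces held fixed is a device from the study of shortest billiard
trajectories \cite{Bezdek,ABKS}. Lemma~\ref{matrix} is a form of the known fact
that the transpose of a semimonotone matrix is semimonotone (see
\cite{CPS,Tsatsomeros-Wendler}), and its proof is in the spirit of Kaplansky's
treatment of completely mixed games \cite{Kaplansky}. Both lemmas are proved in
full below. What is new, to my knowledge, is lemma~\ref{transpose} and its
application to the girth.

\section{Preliminaries on curves and polygons}

Normed spaces are real and need not be complete. We assume that the dimension
is at least two, since otherwise neither unit sphere carries a curve joining
antipodes.

The girth is often defined as the infimum of the lengths of the closed,
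centrally symmetric curves on the unit sphere $\S$. This is the same number
$2m(X)$: such a curve splits into two arcs with antipodal endpoints, and any
curve with antipodal endpoints is closed up by its reflection in the origin.

\begin{definition}
A {\it half-polygon\/} is a polygonal path with vertices $x_0,\dots,x_n$ such
that $x_n=-x_0$. Its {\it edge vectors\/} are $v_i=x_i-x_{i-1}$; they are
allowed to vanish.
\end{definition}

We shall use the classical remark that, for any norm, {\it a plane convex body
contained in a triangle has perimeter at most that of the triangle.} Indeed,
every convex polygon inscribed in the body is obtained from the triangle by
finitely many straight cuts, and by the triangle inequality no cut increases
the perimeter.

\begin{lemma}\label{polygons}
Let $X$ be a normed space.
\begin{enumerate}
\item If $L>m(X)$, some half-polygon of length less than $L$ misses the closed
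unit ball.
\item Every half-polygon that misses the open unit ball has length at least
$m(X)$.
\end{enumerate}
\end{lemma}

\Proof
(1) Take $0<\varepsilon<1$ and a curve on $\S$ of length less than
$(1-\varepsilon)L$ joining two antipodes. Inscribe in it a half-polygon with
edges shorter than $\varepsilon$. All its points have norm greater than
$1-\varepsilon$, so it suffices to dilate it by $1/(1-\varepsilon)$.

(2) Shrink the half-polygon until the least norm of its points is $1$, attained
at a point $a$. Following it from $a$ to its end, and then following its
reflection as far as $-a$, we get a path of the same length. It is therefore
enough to show that {\it a polygonal path $x_0,\dots,x_n$ that misses the open
ball and has its endpoints on $\S$ can be replaced by a curve on $\S$ with the
same endpoints and no greater length.} If $n=1$, the path lies on $\S$ by
convexity.

Let $n=2$. If the chord $[x_0,x_2]$ misses the open ball, it is the required
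curve. Otherwise $x_0,x_1,x_2$ span a nondegenerate triangle, which meets the
closed ball in a plane convex body. The boundary of this body consists of the
chord and an arc from $x_0$ to $x_2$, and the arc lies on $\S$ because the other
two sides of the triangle miss the open ball. By the remark above, the arc is no
longer than those two sides together.

If $n>2$, slide $x_1$ along the first edge towards $x_0$ until the least norm on
$[x_1,x_2]$ equals $1$. The path gets no longer and still misses the open ball,
and its second edge now contains a point $c\in\S$. Apply induction to the paths
$x_0,x_1,c$ and $c,x_2,\dots,x_n$.
\qed

\section{A matrix construction}

In this section and the next, $(E,F)$ stands for either $(X,X^*)$ or $(X^*,X)$,
and $\langle f,u\rangle$ is the natural pairing of $f\in F$ with $u\in E$.
Inequalities in $\R^n$ are understood coordinatewise, and $\one=(1,\dots,1)$.

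Any vectors $v_1,\dots,v_n$ are the edge vectors of exactly one half-polygon,
the one starting at $-\frac12\sum v_j$. Its $i$-th edge consists of the points
\begin{equation}\label{edge}
\frac12\Bigl(\,\sum_{j<i}v_j+\theta v_i-\sum_{j>i}v_j\Bigr),
\qquad -1\le\theta\le 1 .
\end{equation}
With this in mind, we associate to $u_1,\dots,u_n\in E$ and
$f_1,\dots,f_n\in F$ the $n\times n$ matrix $A$ with entries
$$
A_{ij}:=\frac12
\begin{cases}
\phantom{-}\langle f_i,u_j\rangle & \mbox{if } j<i,\\
-|\langle f_i,u_i\rangle| & \mbox{if } j=i,\\
-\langle f_i,u_j\rangle & \mbox{if } j>i.
\end{cases}
$$

\begin{lemma}\label{transpose}
Let $t,s\in\R^n$ be nonnegative. Let $P\subset E$ be the half-polygon with edge
vectors $t_1u_1,\dots,t_nu_n$, and let $Q\subset F$ be the half-polygon with
edge vectors $-s_1f_1,\dots,-s_nf_n$. Then
\begin{enumerate}
\item the minimum of $\langle f_i,\cdot\,\rangle$ on the $i$-th edge of $P$ is
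$(At)_i$;
\item the minimum of $\langle\,\cdot\,,u_j\rangle$ on the $j$-th edge of $Q$ is
$(A^{T}s)_j$.
\end{enumerate}
\end{lemma}

\Proof
By \eqref{edge}, the two minima are
\begin{align*}
\frac12\Bigl(\,\sum_{j<i}t_j\langle f_i,u_j\rangle
   -t_i|\langle f_i,u_i\rangle|
   -\sum_{j>i}t_j\langle f_i,u_j\rangle\Bigr)&=\sum_j A_{ij}t_j ,\\
\frac12\Bigl(-\sum_{i<j}s_i\langle f_i,u_j\rangle
   -s_j|\langle f_j,u_j\rangle|
   +\sum_{i>j}s_i\langle f_i,u_j\rangle\Bigr)&=\sum_i A_{ij}s_i ,
\end{align*}
respectively.
\qed

\medskip
To pass from a solution of $At\ge\one$ to a solution of the transposed system,
we may have to discard some of the pairs $(u_k,f_k)$. Discarding one deletes the
$k$-th row and column of $A$, so the remaining pairs, taken in their original
order, give a principal submatrix.

\begin{lemma}\label{matrix}
Let $A$ be any real $n\times n$ matrix, and suppose that $t\ge0$ and
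$At\ge\one$. Then there are a nonempty principal submatrix $B$ of $A$ and a
vector $s\ge0$ such that
$$
B^{T}s=\one \qquad\mbox{and}\qquad \sum s_i\le\sum t_j .
$$
\end{lemma}

\Proof
On the nonempty polyhedron $\Pi=\{\tau\in\R^n:\tau\ge0,\ A\tau\ge\one\}$, the
sum of the coordinates attains its minimum at a vertex. We may assume that $t$
is this vertex.

If some $t_k$ vanishes, then $n>1$ because $t\ne0$. Deleting $t_k$, together
with the $k$-th row and column of $A$, preserves the hypothesis, and we conclude
by induction on $n$.

Suppose then that every $t_k$ is positive. At a vertex, $n$ linearly independent
constraints hold with equality, so $A$ is invertible and $At=\one$. Take $B=A$
and define $s$ by $A^{T}s=\one$. Then
$$
\one\cdot t=s\cdot At=s\cdot\one .
$$
Finally, let $e_i$ be the $i$-th coordinate vector. For small $\varepsilon>0$
the point $t+\varepsilon A^{-1}e_i$ lies in $\Pi$, so the minimality of $t$
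gives $0\le\one\cdot A^{-1}e_i=s_i$.
\qed

\section{Proof of the girth theorem}

It remains only to put the three lemmas together.

\begin{theorem}
Every real normed space has the same girth as its dual.
\end{theorem}

\Proof
We show that $m(F)\le m(E)$ for both choices of $(E,F)$.

Let $L>m(E)$. Lemma~\ref{polygons} gives a half-polygon in $E$ of length less
than $L$ that misses the closed unit ball. Write its edge vectors as $t_ju_j$,
with $t_j\ge0$ and $\|u_j\|=1$, so that $\sum t_j<L$.

In the topology $\sigma(E,F)$, which is the weak topology if $E=X$ and the
weak$^*$ topology if $E=X^*$, the ball is closed and each edge is compact. By
the Hahn--Banach theorem, the $i$-th edge is strictly separated from the ball by
some $f_i\in F$. Normalizing, we have $\|f_i\|=1$ and
$\langle f_i,\cdot\,\rangle\ge1$ on that edge. By the first part of
lemma~\ref{transpose}, the matrix $A$ of the pairs $(u_i,f_i)$ satisfies
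$At\ge\one$.

By lemma~\ref{matrix}, after discarding some pairs and renumbering the others,
we have $A^{T}s=\one$ for some $s\ge0$ with $\sum s_i<L$. Let $Q$ be the
half-polygon in $F$ with edge vectors $-s_if_i$; its length is $\sum s_i$. By
the second part of lemma~\ref{transpose}, every point $y$ on its $j$-th edge
satisfies
$$
\|y\|\ge\langle y,u_j\rangle\ge(A^{T}s)_j=1 .
$$
Thus $Q$ misses the open unit ball, and lemma~\ref{polygons} gives $m(F)<L$.
\qed

\medskip
The construction never increases the number of edges, and a half-polygon that
misses the open ball misses the closed ball after an arbitrarily small dilation.
Hence we have also proved a discrete version of the theorem:

\begin{corollary}
For each $n\ge2$, the infimum of the lengths of the half-polygons that have at
most $n$ edges and miss the open unit ball is the same in $X$ and in $X^*$.
\end{corollary}

The argument in \cite{Alvarez} allows one norm to define the sphere and another
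to measure lengths, and so does ours. Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be
equivalent norms on $X$. The proof of lemma~\ref{polygons} works unchanged when
lengths are measured in a second norm, provided that ``edges shorter than
$\varepsilon$'' refers to the norm defining the ball. If, in the proof of the
theorem, we normalize elements of $X$ by $\|\cdot\|_2$ and elements of $X^*$ by
$\|\cdot\|_1^*$, we find that {\it the girth of the unit sphere of
$\|\cdot\|_1$, measured with $\|\cdot\|_2$, equals the girth of the unit sphere
of $\|\cdot\|_2^*$, measured with $\|\cdot\|_1^*$.}

\end{document}
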